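\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Opp}{Opp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Lel}{Lel}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
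\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\geo}{\partial_\infty}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}

\title[Equidistribution of positive closed currents]{Equidistribution of positive closed currents under hyperbolic group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a nonelementary hyperbolic group act on a flag manifold of a complex semisimple Lie group $G$ through a representation $\rho$. We study the Patterson--Sullivan averages of an arbitrary positive closed current $T$. If $\rho$ is Zariski dense over $\R$, we prove that the averages converge to a Gibbs current, uniformly in $T$. The representation need not be Anosov, discrete or faithful. If $\rho$ is $P$-Anosov and $T$ is homologous to a combination of $P$-invariant Schubert varieties, we prove that the averages converge to the Gibbs current if and only if the limit set is not contained in the exceptional set of $T$, a countable union of proper subvarieties of $G/P$. This extends the theorems of Dang, Kapovich, Lyubich and Zhao on subvarieties and smooth forms under Borel--Anosov groups, and shows that their genericity condition is necessary.
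\end{abstract}

\maketitle

\section*{Introduction}

In holomorphic dynamics, the equidistribution of preimages of points has a counterpart for currents. For an endomorphism of $\bP^2$, for instance, the normalized pullbacks of a positive closed $(1,1)$-current converge to the Green current unless the current is too singular along a certain exceptional set \cite{FJ}. The current need not be smooth or algebraic. In this paper we prove results of the same scope, in every bidimension, on the group side of Sullivan's dictionary.

The problem for groups was formulated by Dang, Kapovich, Lyubich and Zhao \cite{DKLZ}, and we work in their setting. Let $\Ga$ be a nonelementary hyperbolic group. Let $\beta$ be a \emph{hyperbolic length function}: $\beta(\ga)=d(o,\ga o)$ for a metrically proper cobounded isometric action of $\Ga$ on a geodesic hyperbolic space, where $o$ has trivial stabilizer. Word lengths are examples. Let $s_0$ be the critical exponent of $\cP(s)=\sum_\ga e^{-s\beta(\ga)}$. We fix a sequence $s_j\to s_0^+$ along which the measures
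\[
\mu_s=\frac1{\cP(s)}\sum_{\ga\in\Ga}e^{-s\beta(\ga)}\delta_\ga
\]
converge on $\overline\Ga=\Ga\cup\geo\Ga$. The limit $\mu$ lives on $\geo\Ga$ and is called the \emph{Gibbs measure}.

Let $G$ be a connected complex semisimple Lie group, $B$ a Borel subgroup and $\cF=G/Q$ any flag manifold, of dimension $n$. The classes of the Schubert varieties $X_w\subset\cF$, the closures of the $B$-orbits, form a basis of the homology. A positive closed current $T$ of bidimension $(k,k)$ thus has a class $\sum a_w[X_w]$, with $\dim X_w=k$. Its \emph{Schubert current} at $x=gB\in G/B$ is
\[
S_T(x)=\sum_w a_w\cur{gX_w}.
\]
Given a representation $\rho\colon\Ga\to G$, we ask whether the averages
\[
\cA_s(T)=\frac1{\cP(s)}\sum_{\ga\in\Ga}e^{-s\beta(\ga)}\rho(\ga)_*T
\]
converge weakly to the \emph{Gibbs current} defined by a boundary map $f$ of $\rho$, that is, whether
\begin{equation}\tag{$*$}\label{eq:main}
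\lim_{j\to\infty}\cA_{s_j}(T)=\int_{\geo\Ga}S_T(f(\xi))\,d\mu(\xi).
\end{equation}

For $x\in G/B$, let $\Th^d(x)\subset\cF$ be the union of the orbits of dimension at most $d$ of the stabilizer of $x$. The main results of \cite[Theorems 4 and 5]{DKLZ} establish \eqref{eq:main} when $\rho$ is $B$-Anosov, $\cF=G/B$, and $T$ is of one of two kinds. Either $T$ is a smooth closed form, or $T=\cur S$ for a subvariety $S$ which is \emph{generic}, meaning that $S\cap\Th^{n-k-1}(f(\xi))=\emptyset$ for $\mu$-almost every $\xi$. Those authors also expect similar results for other parabolic subgroups.

Our first theorem removes both the Anosov hypothesis and the restriction on the current, for Zariski dense representations. Such a representation has an essentially unique equivariant measurable map $f\colon\geo\Ga\to G/B$; see \cite{BF,KZ} and Proposition~\ref{prop:dense}.

\begin{introthm}\label{thm:dense}
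Let $\rho\colon\Ga\to G$ be any representation whose image is Zariski dense in $G$, regarded as a real algebraic group. Then \eqref{eq:main} holds for every positive closed current $T$ of bidimension $(k,k)$ on every flag manifold $G/Q$. For each test form, the convergence is uniform over all $T$ of mass at most $1$.
\end{introthm}

Without Zariski density some currents fail to equidistribute, and for Anosov representations we determine which ones. Let $P\supset B$ be a proper parabolic subgroup conjugate to its opposite. This is no restriction, since a representation which is Anosov for some parabolic subgroup is Anosov for a smaller one of this kind. We call $T$ \emph{$P$-adapted} if $a_w=0$ whenever $X_w$ is not $P$-invariant. Then $S_T(y)$ is defined for $y\in G/P$. Every current is $B$-adapted.

Let $e^{tH_0}$ be a one-parameter subgroup with attracting and repelling points $y^+,y^-\in G/P$, as in \S\ref{sec:cartan}. We call $y=g^{-1}y^-$ \emph{exceptional} for $T$ if $(e^{tH_0}g)_*T$ does not converge to $S_T(y^+)$ as $t\to+\infty$. This does not depend on the choices of $g$ and $H_0$. The set $\Exc(T)\subset G/P$ of exceptional points satisfies an analogue of Siu's theorem.

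\begin{introthm}\label{thm:exc}
If $T$ is a $P$-adapted positive closed current of bidimension $(k,k)$, then $\Exc(T)$ is a countable union of proper algebraic subvarieties of $G/P$. When $P=B$, moreover:
\begin{enumerate}
\item If $T$ is a smooth form, then $\Exc(T)=\emptyset$.
\item $\Exc(T)\subset\{x:\supp T\cap\Th^{n-k-1}(x)\neq\emptyset\}$, with equality if $T=\cur S$ for a subvariety $S$.
\item If $\cF=G/B$ and $k=n-1$, then $\Exc(T)$ is the set of points where $T$ has positive Lelong number.
\end{enumerate}
\end{introthm}

\begin{introthm}\label{thm:anosov}
Let $\rho\colon\Ga\to G$ be $P$-Anosov, with boundary map $f$ and limit set $\La\subset G/P$. Let $T$ be a $P$-adapted positive closed current on a flag manifold $G/Q$. Then \eqref{eq:main} holds if and only if $\La\not\subset\Exc(T)$.
\end{introthm}

Take $P=Q=B$. By Theorem~\ref{thm:exc}(2), a subvariety equidistributes \emph{if and only if} it is generic; in \cite{DKLZ} necessity is shown for points and in examples. The theorem of \cite{DKLZ} on smooth forms follows from Theorem~\ref{thm:exc}(1), since a smooth closed $(n-k,n-k)$-form is a linear combination of positive ones. Theorems~\ref{thm:dense} and~\ref{thm:anosov} are special cases of Theorem~\ref{thm:general}, which also shows that most of the individual currents $\rho(\ga)_*T$ are close to Schubert currents. We do not obtain a rate of convergence, nor do we identify the limit when $\La\subset\Exc(T)$.

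\medskip
\noindent{\bf Idea of the proofs.}
The arguments of \cite{DKLZ} rest on continuity properties of the map $\ga\mapsto\rho(\ga)_*T$ at $\geo\Ga$. In our generality there may be no continuous boundary map, and the support of $T$ may be all of $\cF$. We use convexity instead. We attach to $T$ a plurisubharmonic function $\Psi_T$ on $G$ which is convex along transvections. Its derivative is linear in $T$. The key step, Proposition~\ref{prop:max}, is that among all positive closed currents in a given class this derivative is maximized by the Schubert current alone. The amount by which the slope of $\Psi_T$ at infinity falls short of the maximum is comparable to a Lelong number. By Siu's theorem it vanishes outside countably many subvarieties. Where it vanishes, convexity forces $g_*T$ to approach a Schubert current, provided that $g$ is uniformly regular. A counting argument shows that most elements $\rho(\ga)$ are uniformly regular.

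Several ingredients come from earlier work. For a subvariety, $\Psi_T$ is the Kempf--Ness function of the Chow point, written as a Monge--Amp\`ere energy as in \cite{Zh,PS}, and its convexity is well known, see \cite{Do}. For measures it was studied in \cite{BG}. The degeneration of smooth forms under a flow is due to Harvey and Lawson \cite{HL}, and the degeneration of subvarieties is akin to the Borel-invariance of generic initial ideals \cite{BS}. Our comparison with Lelong numbers follows the pattern of Kiselman's directional numbers \cite{Ki}. Section~\ref{sec:rep} adapts the methods of Furstenberg, Guivarc'h--Raugi and Goldsheid--Margulis (see \cite{BQ}), and its statements are variants of results in \cite{BF,CS,KO,KZ}. We prove them in the form needed here and claim no novelty for them. The new material is in Sections~\ref{sec:currents}--\ref{sec:equi}.

\medskip
\noindent{\bf Organization of the paper.}
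Section~\ref{sec:counting} collects facts on Gibbs measures. Section~\ref{sec:rep} treats boundary maps and uniform regularity. Sections~\ref{sec:currents} and~\ref{sec:exc} involve no discrete group; they contain the maximum principle and the proof of Theorem~\ref{thm:exc}. Theorems~\ref{thm:dense} and~\ref{thm:anosov} are proved in Section~\ref{sec:equi}, and Section~\ref{sec:examples} gives examples.

\section{Gibbs measures and counting}\label{sec:counting}

\subsection{Shadows}
Let $(\cdot|\cdot)$ be the Gromov product at $1$ for the metric $\beta(\ga^{-1}\ga')$, extended to $\overline\Ga$. This metric is hyperbolic, roughly geodesic and quasiisometric to a word metric. For an integer $r\ge0$ and for $R\ge 0$ put
\[
A_r=\{\ga: r\le\beta(\ga)<r+1\},\qquad O_R(\ga)=\{\xi\in\geo\Ga:(\ga|\xi)\ge\beta(\ga)-R\}.
\]
A sequence $\ga_i$ converges \emph{conically} to $\xi$ if $\beta(\ga_i)\to\infty$ and $\xi\in O_R(\ga_i)$ for some fixed $R$. The following properties of rough geodesic rays hold for suitable constants $R_1\ge R_0$.
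\begin{itemize}
\item[(H1)] For all $\xi$ and $i\ge0$ there is $\ga$ with $|\beta(\ga)-i|\le R_0$ and $\xi\in O_{R_0}(\ga)$.
\item[(H2)] The number of $\ga\in A_r$ with $\xi\in O_R(\ga)$ is bounded in terms of $R$ only.
\item[(H3)] $(\ga|\ga\xi)+(\ga^{-1}|\xi)=\beta(\ga)+O(1)$.
\item[(H4)] If $\xi\in O_{R_0}(\ga)\cap O_{R_0}(\ga')$ and $\beta(\ga)\le\beta(\ga')$, then $\ga^{-1}\xi\in O_{R_1}(\ga^{-1}\ga')$.
\end{itemize}
Write $B(\xi,t)=\{\eta:(\xi|\eta)\ge t\}$ for $t\ge 0$. We use Coornaert's estimates \cite{Co}; see \cite[\S2]{BHM} for roughly geodesic metrics. For $R_0$ large enough:
\begin{itemize}
\item[(M1)] $\dfrac{d\ga_*\mu}{d\mu}(\xi)\asymp e^{s_0(2(\ga|\xi)-\beta(\ga))}$.
\item[(M2)] $\mu(B(\xi,t))\asymp e^{-s_0t}$ and $\mu(O_{R_0}(\ga))\asymp e^{-s_0\beta(\ga)}$.
\item[(M3)] $\#\{\ga:\beta(\ga)\le t\}\asymp e^{s_0t}$.
\end{itemize}
By (M2), $\mu$ has full support, has no atoms, and is doubling for a visual metric. In particular Lebesgue's density theorem holds for $\mu$.

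\subsection{Two lemmas}
For $F\colon\Ga\to[0,\infty)$ we set
\[
\Av_r F=e^{-s_0r}\sum_{\ga\in A_r}F(\ga),\qquad F_r^*(\xi)=\max\{F(\ga):\ga\in A_r,\ \xi\in O_{R_0}(\ga)\},
\]
with $\max\emptyset=0$.

\begin{lem}\label{lem:count}
There is a constant $C$, depending only on $\beta$ and $\mu$, such that $\Av_rF\le C\int F_r^*\,d\mu$ for all $F$ and $r$, and such that every uniformly bounded family $(F_\tau)$ satisfies
\[
\limsup_{s\to s_0^+}\ \sup_\tau\int F_\tau\,d\mu_s\le C\limsup_{r\to\infty}\ \sup_\tau\Av_rF_\tau .
\]
\end{lem}

\begin{proof}
By (M2) and (H2), $\Av_rF\le C'\sum_{\ga\in A_r}F(\ga)\mu(O_{R_0}(\ga))\le C\int F_r^*\,d\mu$. By (M3), $\cP(s)\ge c/(s-s_0)$, so that
\[
\int F_\tau\,d\mu_s\le c^{-1}\sum_r(s-s_0)e^{-(s-s_0)r}\Av_rF_\tau .
\]
As $s\to s_0$, the weights $(s-s_0)e^{-(s-s_0)r}$ have bounded sum and each of them tends to zero.
\end{proof}

The next lemma is a form of the continuity along conical sequences used in \cite{KZ}.

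\begin{lem}\label{lem:zoom}
Let $F$ be a measurable map from $\geo\Ga$ to a separable metric space. For almost every $\xi$ and every sequence $\ga_i$ converging conically to $\xi$, the maps $F\circ\ga_i$ converge in measure to the constant $F(\xi)$.
\end{lem}

\begin{proof}
For almost every $\xi$ and every $\eps>0$, the set $N=\{\eta:d(F(\eta),F(\xi))>\eps\}$ has density zero at $\xi$. Fix $L$ and let $Z_i=\{\zeta:(\ga_i^{-1}|\zeta)\le L\}$. By (M2), the complement of $Z_i$ has measure at most $Ce^{-s_0L}$. By (H3) and hyperbolicity, $\ga_iZ_i\subset B(\xi,\beta(\ga_i)-L')$ for large $i$, with $L'$ independent of $i$. Hence (M1) and (M2) give
\[
\mu(Z_i\cap\ga_i^{-1}N)\le Ce^{s_0\beta(\ga_i)}\mu\big(N\cap B(\xi,\beta(\ga_i)-L')\big)\longrightarrow0 .
\]
Now let $L\to\infty$.
\end{proof}

\section{Flag manifolds and representations}\label{sec:rep}

\subsection{Cartan decomposition}\label{sec:cartan}
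Fix a maximal compact subgroup $K<G$ and a Cartan subspace $\fa\subset i\mathfrak k$ whose closed positive chamber $\fa^+$ corresponds to $B$. Let $U$ be the unipotent radical of $B$, and let $B^-$ and $P^-$ be opposite to $B$ and $P$. Let $\Phi_P$ be the set of roots in the unipotent radical of $P$, and put
\[
\fc=\{H\in\fa:\alpha(H)\ge0\text{ for all }\alpha\in\Phi_P\}.
\]
This convex cone is the union of the images of $\fa^+$ under the Weyl group of the Levi subgroup $P\cap P^-$. We fix $H_0\in\inte\fc$ which is annihilated by the roots of $P\cap P^-$ and satisfies $e^{2\pi iH_0}=1$.

Let $Y=G/P$, and let $y^+,y^-\in Y$ be the points fixed by $P$ and $P^-$. Two points are \emph{opposite} if they form a pair in the $G$-orbit of $(y^+,y^-)$. The set $\Opp(y)$ of points opposite to $y$ is Zariski open. For each $g\in G$ choose a decomposition $g=\ell e^{H(g)}\ell'$ with $\ell,\ell'\in K$ and $H(g)\in\fa^+$, and set
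\[
m(g)=\min_{\alpha\in\Phi_P}\alpha(H(g)),\qquad y^+(g)=\ell y^+,\qquad y^-(g)=\ell'^{-1}y^- .
\]
We have $m(g^{-1})=m(g)$. If $m(g)>0$, the points $y^\pm(g)$ do not depend on the decomposition, and $y^-(g)=y^+(g^{-1})$.

The set $\Opp(y^-)$ has the exponential chart $Z\mapsto e^Zy^+$, where $Z\in\bigoplus_{\alpha\in\Phi_P}\fg_{-\alpha}$. In this chart $e^H$ is diagonal, with eigenvalues $e^{-\alpha(H)}$. Consequently, for a $K$-invariant metric on $Y$,
\begin{equation}\label{eq:deriv}
y^-(g_i)\to y',\quad y\in\Opp(y')\quad\Longrightarrow\quad-\log\|D_yg_i\|=m(g_i)+O(1).
\end{equation}

\subsection{Boundary maps}

\begin{defi}
A representation $\rho\colon\Ga\to G$ is \emph{$(\mu,P)$-regular} if there is an equivariant measurable map $f\colon\geo\Ga\to Y$ such that:
\begin{itemize}
\item[(R1)] for almost every $\xi$ and every sequence $\ga_i$ converging conically to $\xi$, we have $m(\rho(\ga_i))\to\infty$ and $y^+(\rho(\ga_i))\to f(\xi)$;
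\item[(R2)] $f(\eta)$ and $f(\xi)$ are opposite for $\mu\times\mu$-almost every $(\eta,\xi)$.
\end{itemize}
\end{defi}

A $P$-Anosov representation is $(\mu,P)$-regular. Indeed, its continuous boundary map satisfies (R1) for every $\xi$ and (R2) for all $\eta\ne\xi$; see \cite{KLP}. In this case $\La=\supp f_*\mu$.

For Anosov groups, the last assertion of the following lemma is the non-concentration theorem of Kim and Oh \cite{KO}, in the form given in \cite{DKLZ}.

\begin{lem}\label{lem:nonconc}
Let $\xi\mapsto\nu_\xi$ be a $\rho$-equivariant measurable family of probability measures on $Y$, and let $\nu=\int\nu_\xi\,d\mu$. Let $V\subset Y$ be a subvariety with $\nu(V)>0$. Then $V$ contains an irreducible subvariety $V_0$, with finite $\rho(\Ga)$-orbit, such that $\nu_\xi(V_0)>0$ for almost every $\xi$. In particular $\nu(V)=1$ if the $\nu_\xi$ are Dirac masses.
\end{lem}

\begin{proof}
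Choose an irreducible $V_0\subset V$ of least dimension with $\nu(V_0)>0$. The measure $\nu$ is quasi-invariant, so distinct translates of $V_0$ under $\rho(\Ga)$ have $\nu$-null intersection. For almost every $\xi$, the sum of $\nu_\xi(V')$ over the translates $V'$ is therefore at most $1$. Let $F(\xi)$ be the finite set of translates for which $\nu_\xi(V')$ is positive and maximal.

The map $F$ is equivariant and takes values in a countable set. For a typical $\xi$ and $\ga_i\to\xi$ conically, Lemma~\ref{lem:zoom} gives $\mu\{F=\rho(\ga_i)^{-1}F(\xi)\}\to1$. Hence $F$ is almost everywhere constant. Its value is invariant, and it is nonempty because $\nu(V_0)>0$. So it is the whole orbit of $V_0$.
\end{proof}

\begin{prop}\label{prop:dense}
Suppose that $\rho(\Ga)$ is Zariski dense in the complex group $G$ and that $m$ is unbounded on $\rho(\Ga)$. Then $\rho$ is $(\mu,P)$-regular, the equivariant measurable map $f\colon\geo\Ga\to Y$ is essentially unique, and $f_*\mu$ vanishes on proper subvarieties.
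\end{prop}

\begin{proof}
The action of $\Ga$ on $(\geo\Ga,\mu)$ is amenable \cite{Ad}. Hence there is an equivariant measurable family $\nu_\xi$ of probability measures on $Y$ \cite[Proposition 4.3.9]{Zi}. By Lemma~\ref{lem:nonconc} and Zariski density, $\nu=\int\nu_\xi\,d\mu$ vanishes on proper subvarieties.

Take $\xi$ as in Lemma~\ref{lem:zoom} for the map $\zeta\mapsto\nu_\zeta$. Let $\ga_i\to\xi$ conically and put $g_i=\rho(\ga_i)$. Then $g_{i*}\nu_\zeta=\nu_{\ga_i\zeta}$ converges to $\nu_\xi$ in measure, as a function of $\zeta$. Integrating against $\ga_*\mu\ll\mu$, we get
\[
g_{i*}h_*\nu\to\nu_\xi\qquad\text{for every }h=\rho(\ga)\in\rho(\Ga).
\]
Write $g_i=\ell_ie^{H_i}\ell_i'$. Pass to a subsequence along which $\ell_i\to\ell$, $\ell_i'\to\ell'$ and $e^{-\alpha(H_i)}\to c_\alpha$ for all $\alpha\in\Phi_P$. On $\Omega=\ell'^{-1}\Opp(y^-)$ the maps $g_i$ converge to the morphism $\pi=\ell\circ\operatorname{diag}(c_\alpha)\circ\ell'$. Since $h_*\nu(\Omega)=1$, we obtain $\pi_*h_*\nu=\nu_\xi$ for all $h\in\rho(\Ga)$.

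As $m$ is unbounded, the same chart provides $h_p\in\rho(\Ga)$ such that $h_{p*}\nu$ converges to a Dirac mass at some point $y$. After multiplying the $h_p$ on the left by a fixed element of $\rho(\Ga)$, we may assume that $y\in\Omega$. Then $\nu_\xi$ is the Dirac mass at $\pi(y)$, and we call this point $f(\xi)$.

The equality $\pi_*\nu=\nu_\xi$ now says that a fiber of $\pi$ has full $\nu$-measure. Thus $\pi$ is constant, all $c_\alpha$ vanish, and $\ell y^+=f(\xi)$. The argument applies to every subsequence, which proves (R1). Property (R2) follows from Fubini's theorem, because $\nu=f_*\mu$ vanishes on proper subvarieties. Finally, the Dirac masses of any equivariant measurable map can be taken as the family $\nu_\xi$. So every such map satisfies (R1), which determines it.
\end{proof}

\subsection{Uniform regularity}
The following proposition is immediate for Anosov representations. In general it is a counting version of Kesten's principle that divergent stationary sums grow linearly \cite{Ke}; compare \cite{BF,CS}.

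\begin{prop}\label{prop:linear}
Let $\rho$ be $(\mu,P)$-regular. For every $\eps>0$ there is $c>0$ such that
\[
\limsup_{r\to\infty}e^{-s_0r}\#\{\ga\in A_r:m(\rho(\ga))<cr\}\le\eps .
\]
\end{prop}

\begin{proof}
Put $\mu^2=\mu\times\mu$ and $J(\ga,\eta)=-\log\|D_{f(\eta)}\rho(\ga)^{-1}\|$. By the chain rule,
\begin{equation}\label{eq:chain}
J(\ga\ga',\eta)\ge J(\ga,\eta)+J(\ga',\ga^{-1}\eta).
\end{equation}
For almost every $(\eta,\xi)$, as $\ga$ runs through the elements with $\xi\in O_{R_1}(\ga)$, the quantity $m(\rho(\ga))$ tends to infinity and $J(\ga,\eta)-m(\rho(\ga))$ stays bounded. This follows from (R1), (R2) and \eqref{eq:deriv}. Let $\cB_L$ be the set of pairs $(\eta,\xi)$ for which some $\ga$ satisfies
\[
\xi\in O_{R_1}(\ga),\qquad\beta(\ga)\ge L,\qquad J(\ga,\eta)<1 .
\]
Then $\mu^2(\cB_L)\to0$ as $L\to\infty$.

\smallskip
\emph{Step 1: bad times are rare.}
Choose $D$ so that $\Omega=\{(\eta,\xi):(\eta|\xi)\le D\}$ has measure at least $1-\eps$. Set
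\[
\Omega_\ga=\{(\eta,\xi)\in\Omega:\xi\in O_{R_0}(\ga),\ (\ga^{-1}\eta,\ga^{-1}\xi)\in\cB_L\}.
\]
By (M1), the density of $\ga_*\mu^2$ with respect to $\mu^2$ is uniformly bounded below on $\geo\Ga\times O_{R_0}(\ga)$. Hence $\mu^2(\Omega_\ga)\le C\mu^2(\ga^{-1}\Omega_\ga)$. On $\Omega_\ga$, hyperbolicity gives $(\ga|\eta)\le D+O(1)$, so $\ga^{-1}\eta\in O_{D+O(1)}(\ga^{-1})$ by (H3). By (H2), for each $i$ the sets $\ga^{-1}\Omega_\ga\subset\cB_L$ with $|\beta(\ga)-i|\le R_0$ have overlap bounded in terms of $D$.

Call the integer $i$ \emph{bad} for a pair if the pair lies in $\Omega_\ga$ for some $\ga$ with $|\beta(\ga)-i|\le R_0$. We have shown that the pairs for which $i$ is bad form a set of measure at most $C_D\,\mu^2(\cB_L)$. Here $C_D\ge1$ is independent of $i$ and $L$. Fix $L>0$ so that this bound is at most $\eps$.

By Markov's inequality, for every $r$ there is a set $\mathcal G_r\subset\Omega\setminus\cB_L$ of measure at least $1-5\eps$ on which the following hold. At most half of the integers in $[1,r]$ are bad, and $|J(\ga,\eta)-m(\rho(\ga))|\le C_1$ whenever $\xi\in O_{R_0}(\ga)$. The constant $C_1$ does not depend on $r$.

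\smallskip
\emph{Step 2: summing over the other times.}
Let $(\eta,\xi)\in\mathcal G_r$ and $\ga\in A_r$ with $\xi\in O_{R_0}(\ga)$. Fix an integer $L'\ge L+2R_0$. There are integers $i_1<\dots<i_p$ in $[L',r-L']$, none of them bad, with gaps at least $L'$ and with $p\ge r/(2L')-2$. Let $\ga_q$ be given by (H1) for $\xi$ and $i_q$, and put $\ga_0=1$, $\ga_{p+1}=\ga$. For $0\le q\le p$ we have $(\ga_q^{-1}\eta,\ga_q^{-1}\xi)\notin\cB_L$ and $\beta(\ga_{q+1})-\beta(\ga_q)\ge L$. By (H4),
\[
J(\ga_q^{-1}\ga_{q+1},\ga_q^{-1}\eta)\ge1 .
\]
Thus \eqref{eq:chain} gives $m(\rho(\ga))\ge p+1-C_1$, which is at least $r/(3L')$ for large $r$.

It follows that the shadows $O_{R_0}(\ga)$ of the elements $\ga\in A_r$ with $m(\rho(\ga))<r/(3L')$ cover a set of measure at most $5\eps$. Lemma~\ref{lem:count} concludes the proof, since $\eps$ is arbitrary.
\end{proof}

\section{Currents on flag manifolds}\label{sec:currents}

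From now on, a \emph{current} is a positive closed current of bidimension $(k,k)$ on $\cF=G/Q$. Positivity means that the pairing with strongly positive forms is nonnegative. We write $gT$ for $g_*T$. We let $x^\pm\in G/B$ be the points fixed by $B$ and $B^-$, and abbreviate $S_T=S_T(x^+)$.

The following standard facts can be found in \cite[Chapter III]{De}. The mass $\|T\|=\langle T,\omega^k\rangle$ with respect to a K\"ahler form $\omega$ depends only on the class of $T$, so it is $G$-invariant. Currents of bounded mass form a weakly compact set. A current supported on a subvariety of dimension at most $k$ is a combination of the currents of integration over its $k$-dimensional components. Lelong numbers are jointly upper semicontinuous in the current and the point.

\subsection{The energy of a current}
Embed $\cF$ equivariantly in the projective space of a $G$-module with a $K$-invariant Hermitian norm. Let $\omega=i\partial\bar\partial\log\|v\|$ and $\varphi_g([v])=\log(\|gv\|/\|v\|)$, so that $g^*\omega=\omega+i\partial\bar\partial\varphi_g$. Define a smooth function on $G$ by
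\[
\Psi_T(g)=\sum_{j=0}^k\big\langle T,\ \varphi_g\,(g^*\omega)^j\wedge\omega^{k-j}\big\rangle .
\]
It vanishes on $K$ and is jointly continuous in $(T,g)$. For $g$ in a compact set we have $|\Psi_T(g)|\le C\|T\|$.

For $H\in\fa$, let $h_H([v])=\langle Hv,v\rangle/\|v\|^2$. We identify $Z\in\fg$ with the holomorphic vector field it induces on $\cF$, and set $\theta_Z=-i\,\iota_{\bar Z}\iota_Z\,\omega^{k+1}$. The operator $-i\,\iota_{\bar Z}\iota_Z$ preserves strong positivity, so $\theta_Z$ is strongly positive. Put
\[
M_T(H)=(k+1)\langle T,h_H\,\omega^k\rangle,\qquad\cL_T(Z)=\langle T,\theta_Z\rangle .
\]
Then $\cL_T$ is a nonnegative Hermitian form on $\fg$. Its null vectors form a complex subspace $\fn_T$.

\begin{lem}\label{lem:energy}
For $g,h\in G$, $H\in\fa$ and $Z\in\fg$:
\begin{enumerate}
\item $\Psi_T(gh)=\Psi_{hT}(g)+\Psi_T(h)$. In particular $\Psi_T$ is left $K$-invariant.
\item $\partial_z\partial_{\bar z}\Psi_T(e^{zZ}g)|_{z=0}=\cL_{gT}(Z)$. In particular $\Psi_T$ is plurisubharmonic.
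\item $\frac d{dt}\Psi_T(e^{tH})=M_{e^{tH}T}(H)$ and $\frac d{dt}M_{e^{tH}T}(H)=4\cL_{e^{tH}T}(H)$.
\item $\fn_{gT}=\Ad(g)\fn_T$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a smooth function $\varphi$ put $\omega_\varphi=\omega+i\partial\bar\partial\varphi$ and $I(\varphi)=\sum_j\langle T,\varphi\,\omega_\varphi^j\wedge\omega^{k-j}\rangle$. Since $T$ is closed, integration by parts shows that the differential of $I$ at $\varphi$ is $\dot\varphi\mapsto(k+1)\langle T,\dot\varphi\,\omega_\varphi^k\rangle$. Integrating along a segment gives
\[
I(\varphi)-I(\psi)=\sum_j\langle T,(\varphi-\psi)\,\omega_\varphi^j\wedge\omega_\psi^{k-j}\rangle .
\]
Apply this to $\varphi=\varphi_{gh}=\varphi_g\circ h+\varphi_h$ and $\psi=\varphi_h$.

(2) By (1) we may take $g=1$. On $\C\times\cF$ let $\varphi(z,p)=\varphi_{e^{zZ}}(p)$. Then $\widetilde\omega=\omega+i\partial\bar\partial\varphi$ is the pullback of $\omega$ under $(z,p)\mapsto e^{zZ}p$. The function $\Psi_T(e^{zZ})$ is the push-forward to $\C$ of $\varphi\sum_j\widetilde\omega^j\wedge\omega^{k-j}\wedge T$. Its $i\partial\bar\partial$ is therefore the push-forward of
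\[
(\widetilde\omega^{k+1}-\omega^{k+1})\wedge T=\widetilde\omega^{k+1}\wedge T .
\]
At $z=0$, the part of $\widetilde\omega^{k+1}$ containing $dz\wedge d\bar z$ is $i\,dz\wedge d\bar z\wedge\theta_Z$.

(3) The first formula follows from (1) and the differential of $I$ at $0$. The second follows from (2), because $e^{i\R H}\subset K$ and so $\Psi_T(e^{zH})$ depends only on $\operatorname{Re}z$.

(4) We have $g^*\theta_{\Ad(g)Z}=-i\,\iota_{\bar Z}\iota_Z(g^*\omega)^{k+1}$. Since $C^{-1}\omega\le g^*\omega\le C\omega$, this form lies between two positive multiples of $\theta_Z$ in the sense of strong positivity.
\end{proof}

\begin{lem}\label{lem:support}
If $T$ is supported on $\Th^k(x^+)$, then $T=S_T$. This is the case whenever $\fu\subset\fn_T$.
\end{lem}

\begin{proof}
The first claim follows from the support theorem recalled above and the independence of the Schubert classes.

Let $Z_1,\dots,Z_d$ be a basis of $\fu$. At a point $p$, choose an $\omega$-orthonormal basis $(e_i)$ in which $\sum_jZ_j\otimes\bar Z_j=\sum_ic_i\,e_i\otimes\bar e_i$, with $c_1\ge\dots\ge c_n\ge0$. Put $c_{n+1}=0$ and $\tau_I=\bigwedge_{l\in I}i\,e_l^*\wedge\bar e_l^*$. Then
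\[
\sum_j\theta_{Z_j}=(k+1)!\sum_{|I|=k}\Big(\sum_{l\notin I}c_l\Big)\tau_I\ \ge\ c_{k+1}\,\omega^k
\]
in the sense of strong positivity. The function $c_{k+1}$ is continuous, and it is positive exactly where $\dim Up>k$. The $U$-orbits are the $B$-orbits, so this is the complement of $\Th^k(x^+)$. If all $\cL_T(Z_j)$ vanish, then $T$ has no mass there.
\end{proof}

\subsection{A maximum principle}
For $H\in\fa$ we set
\[
D_T(H)=M_{S_T}(H)-M_T(H).
\]
This quantity is linear in $T$, linear in $H$, and jointly continuous.

\begin{prop}\label{prop:max}
Let $T$ be a $P$-adapted current. Then $D_T\ge0$ on $\fc$. If $D_T(H)=0$ for some $H\in\inte\fc$, then $T=S_T$.
\end{prop}

\begin{proof}
First fix $H\in\inte\fa^+$. On the compact set of currents homologous to $T$, the function $R\mapsto M_R(H)$ attains a maximum $M$. We claim that every maximizer $R$ equals $S_T$.

By Lemma~\ref{lem:energy}(3), the function $t\mapsto M_{e^{tH}R}(H)$ is nondecreasing, so it is constant for $t\ge0$. Thus $H\in\fn_R$ for every maximizer $R$. By Lemma~\ref{lem:energy}(4), $H\in\fn_{e^{tH}R}$ for all real $t$. Hence $e^{tH}R$ is a maximizer for all real $t$.

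Let $u\in U$ and $u_t=e^{-tH}ue^{tH}$, so that $u_t\to1$ as $t\to+\infty$. For $t\ge0$, monotonicity gives
\[
M_{uR}(H)\ge M_{e^{-tH}uR}(H)=M_{u_te^{-tH}R}(H).
\]
The currents $e^{-tH}R$ have constant mass, and $u_t^*(h_H\omega^k)\to h_H\omega^k$ uniformly. So the right-hand side tends to $M$, and $uR$ is again a maximizer. Therefore $H\in\fn_{uR}$, that is, $\Ad(u^{-1})H\in\fn_R$ for all $u\in U$. Differentiating in $u$, we find $\fu=[\fu,H]\subset\fn_R$. Lemma~\ref{lem:support} gives $R=S_T$, as claimed.

We have proved that $S_T$ is positive, that $D_T\ge0$ on $\fa^+$, and that $D_T>0$ on $\inte\fa^+$ unless $T=S_T$. If $\ell\in K\cap P$ normalizes $\fa$, then $\ell S_T=S_T$, and hence $D_T(H)=D_{\ell T}(\Ad(\ell)H)$. Every $H\in\fc$ is moved into $\fa^+$ by such an $\ell$, so $D_T\ge0$ on $\fc$. Finally, a linear form which is nonnegative on $\fc$ and vanishes at an interior point is identically zero.
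\end{proof}

\begin{lem}\label{lem:Kinv}
If $T$ is $K$-invariant and $H\in\inte\fa^+$, then $e^{tH}T\to S_T$ as $t\to+\infty$.
\end{lem}

\begin{proof}
Let $R$ be a cluster value. Take a positive root $\alpha$ and $Z\in\fg_\alpha$, and choose $Z'\in\fg_{-\alpha}$ with $Z+Z'\in\mathfrak k$. The current $e^{tH}T$ is invariant under the exponential of
\[
e^{-t\alpha(H)}\Ad(e^{tH})(Z+Z')=Z+e^{-2t\alpha(H)}Z' .
\]
Hence $R$ is invariant under $\exp\fg_\alpha$. By Lemma~\ref{lem:energy}(1), the continuous function $z\mapsto\Psi_R(e^{zZ})$ is additive, hence harmonic. So $Z\in\fn_R$ by Lemma~\ref{lem:energy}(2). Thus $\fu\subset\fn_R$, and $R=S_T$ by Lemma~\ref{lem:support}.
\end{proof}

\section{The exceptional set}\label{sec:exc}

All currents in this section are $P$-adapted.

\subsection{The defect}
For $H\in\fa$ put
\[
\Delta_T(H)=M_{S_T}(H)-\Psi_T(e^H).
\]
By Lemma~\ref{lem:energy}, $t\mapsto\Delta_T(tH)$ is concave, vanishes at $0$, and has derivative $D_{e^{tH}T}(H)$. Also $\Delta_T(H+H')=\Delta_T(H)+\Delta_{e^HT}(H')$. Proposition~\ref{prop:max} therefore gives, for $H,H'\in\fc$,
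\begin{equation}\label{eq:mono}
0\le D_{e^HT}(H)\le\Delta_T(H)\le\Delta_T(H+H').
\end{equation}
We define the \emph{defect} of $T$ at $y=g^{-1}y^-\in Y$ by
\begin{equation}\label{eq:defect}
\delta_T(y)=\lim_{t\to\infty}\frac{\Delta_{gT}(tH_0)}t=\inf_{t>0}\frac{\Delta_{gT}(tH_0)}t=\lim_{t\to\infty}D_{e^{tH_0}gT}(H_0).
\end{equation}
The three expressions agree by concavity.

\begin{lem}\label{lem:defect}
The defect does not depend on the choice of $g$. It is nonnegative, upper semicontinuous in $(T,y)$, and satisfies $\delta_{hT}(hy)=\delta_T(y)$ for $h\in G$. It is linear in $T$ and commutes with integrals of measurable families of currents of bounded mass.
\end{lem}

\begin{proof}
We have $\Delta_{gT}(tH_0)=tM_{S_T}(H_0)-\Psi_T(e^{tH_0}g)+\Psi_T(g)$. For $p\in P^-$, the elements $e^{tH_0}pe^{-tH_0}$ with $t\ge0$ form a bounded set. By Lemma~\ref{lem:energy}(1), replacing $g$ by $pg$ changes $\Psi_T(e^{tH_0}g)$ by a bounded amount. So $\delta_T(y)$ is well defined, and equivariance follows. Semicontinuity follows from the second expression in \eqref{eq:defect}. The last assertion follows from the third expression and dominated convergence.
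\end{proof}

\begin{prop}\label{prop:degenerate}
Let $T_i\to T$ with $\delta_T(y^-)=0$. Let $H_i\in\fc$ be such that $|H_i|\to\infty$ and $H_i/|H_i|$ stays in a compact subset of $\inte\fc$. Then $e^{H_i}T_i\to S_T$.

Conversely, if $e^{tH}T\to S_T$ for some $H\in\inte\fc$, then $\delta_T(y^-)=0$.
\end{prop}

\begin{proof}
We may assume that $H_i/|H_i|\to H\in\inte\fc$ and $e^{H_i}T_i\to R$. Since $H_0\in\inte\fc$, there is $C$ with $C|H_i|H_0-H_i\in\fc$ for all $i$. Fix $t>0$. For large $i$, \eqref{eq:mono} and concavity give
\[
D_{e^{H_i}T_i}(H_i)\le\Delta_{T_i}(H_i)\le\Delta_{T_i}(C|H_i|H_0)\le C|H_i|\,\frac{\Delta_{T_i}(tH_0)}t .
\]
Divide by $|H_i|$, let $i\to\infty$, and then let $t\to\infty$. We get $D_R(H)\le C\delta_T(y^-)=0$. So $R=S_T$ by Proposition~\ref{prop:max}.

For the converse, the hypothesis gives $D_{e^{tH}T}(H)\to0$, so $\Delta_T(tH)=o(t)$. Choose $C$ with $CH-H_0\in\fc$. Then $\Delta_T(tH_0)\le\Delta_T(CtH)=o(t)$ by \eqref{eq:mono}.
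\end{proof}

In particular
\[
\Exc(T)=\{y\in Y:\delta_T(y)>0\},
\]
and this set is independent of the choices made in the introduction.

\begin{cor}\label{cor:degenerate}
Let $T_i\to T$. Let $g_i\in G$ satisfy $m(g_i)\ge c|H(g_i)|\to\infty$ for some $c>0$, and $y^-(g_i)\to y\notin\Exc(T)$. Then $g_iT_i-S_{T_i}(y^+(g_i))\to0$.
\end{cor}

\begin{proof}
Write $g_i=\ell_ie^{H_i}\ell_i'$. We may assume that $\ell_i\to\ell$ and $\ell_i'\to\ell'$. Then $\ell_i'T_i\to\ell'T$ and $\delta_{\ell'T}(y^-)=\delta_T(y)=0$. By Proposition~\ref{prop:degenerate}, $g_iT_i\to\ell S_T$. This is also the limit of $S_{T_i}(y^+(g_i))=\ell_iS_{T_i}$.
\end{proof}

\subsection{Algebraicity}

\begin{prop}\label{prop:siu}
There are proper subvarieties $V_j\subset Y$, $j\ge1$, such that $\Exc(T)=\bigcup_jV_j$ and $\delta_T\ge1/j$ on $V_j$.
\end{prop}

\begin{proof}
Let $\mathbb D$ be the unit disc. For $z\in\mathbb D\setminus\{0\}$ the element $z^{-H_0}=e^{-(\log z)H_0}$ is well defined. Put
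\[
\Theta(z,g)=\Psi_T(z^{-H_0}g)+M_{S_T}(H_0)\log|z| .
\]
This function is plurisubharmonic by Lemma~\ref{lem:energy}(2). For $|z|=e^{-t}$ we have
\[
\Theta(z,g)=\Theta(e^{-t},g)=\Psi_T(g)-\Delta_{gT}(tH_0)\le\Psi_T(g).
\]
Being locally bounded above near $z=0$, the function $\Theta$ extends to a plurisubharmonic function on $\mathbb D\times G$. Its Lelong number at $(0,g)$ is
\[
\Lel(g)=\lim_{t\to\infty}\Big(-\frac1t\sup\big\{\Theta(z,e^Zg):|z|\le e^{-t},\ |Z|\le e^{-t}\big\}\Big),
\]
where $|\cdot|$ is a $K$-invariant norm on $\fg$. Let $N\ge1$ be such that $\alpha(H_0)\le N$ for all roots $\alpha$. We claim that
\begin{equation}\label{eq:lelong}
\Lel(g)\le\delta_T(g^{-1}y^-)\le N\Lel(g).
\end{equation}

The first inequality follows by bounding the supremum from below by $\Theta(e^{-t},g)$. For the second, let $|z|=e^{-t}$ and $|Z|\le e^{-Nt}$. Then $|\Ad(z^{-H_0})Z|\le1$, so Lemma~\ref{lem:energy}(1) gives
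\[
\Theta(z,e^Zg)\le\Theta(e^{-t},g)+C
\]
with $C$ independent of $t$. By the maximum principle in $z$, the same bound holds for $|z|\le e^{-t}$, and in particular for $|z|\le e^{-Nt}$. Divide by $-Nt$ and let $t\to\infty$ to obtain the claim.

For $p\in P^-$ the difference $\Theta(z,pg)-\Theta(z,g)$ is bounded for $z\neq0$, as in the proof of Lemma~\ref{lem:defect}. Hence $\Lel(pg)=\Lel(g)$. Siu's theorem \cite{Siu} states that the set where the Lelong number of a plurisubharmonic function is at least a given positive constant is analytic. Thus $\{\Lel\ge1/j\}$ is an analytic subset of $G$ which is left $P^-$-invariant. It descends under $g\mapsto g^{-1}y^-$ to an analytic, hence algebraic, subset $V_j\subset Y$. By \eqref{eq:lelong}, it only remains to show that $V_j\ne Y$.

The current $\overline T=\int_K\ell T\,d\ell$ is $K$-invariant and homologous to $T$. By Lemma~\ref{lem:Kinv} and Proposition~\ref{prop:degenerate}, $\delta_{\overline T}(y^-)=0$. By Lemma~\ref{lem:defect},
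\[
\int_K\delta_T(\ell^{-1}y^-)\,d\ell=\delta_{\overline T}(y^-)=0 .
\]
So $\delta_T$ vanishes at almost every point of $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exc}}
The first assertion is Proposition~\ref{prop:siu}. Let $P=B$, so that $y^\pm=x^\pm$. By equivariance it suffices to decide whether $x^-$ is exceptional.

(1) If $T$ is smooth, then $C\omega^{n-k}-T$ is positive for large $C$. So $\delta_T(x^-)\le C\delta_{\omega^{n-k}}(x^-)$, which is zero by Lemma~\ref{lem:Kinv} and Proposition~\ref{prop:degenerate}.

(2) Suppose that $\supp T$ is disjoint from $\Th^{n-k-1}(x^-)$. Let $t_i\to\infty$, and let $p_i\in\supp T$ satisfy $p_i\to p$ and $e^{t_iH_0}p_i\to p'$. We show that $p'\in\Th^k(x^+)$. By Lemma~\ref{lem:support}, every cluster value of $e^{tH_0}T$ is then equal to $S_T$.

Write $\fq_p$ for the isotropy algebra of $p$. The orbit $B^-p$ has codimension at most $k$. Hence $\fq_p$ contains a subspace $E$ with $\dim E\ge\dim\fu-k$ and $E\cap\fb^-=0$. Choose subspaces $E_i\subset\fq_{p_i}$ converging to $E$. For large $i$, each $E_i$ is the graph of a linear map from a subspace of $\fu$ to $\fb^-$, and these maps have bounded norms. The operator $\Ad(e^{t_iH_0})$ expands $\fu$ and does not expand $\fb^-$. So every limit of $\Ad(e^{t_iH_0})E_i$ lies in $\fu\cap\fq_{p'}$, and $\dim Up'\le k$.

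Now let $T=\cur S$, where $S$ meets $\Th^{n-k-1}(x^-)$. Then all the subvarieties $e^{tH_0}S$ meet this compact set. Every cluster value of $e^{tH_0}T$ therefore has Lelong number at least $1$ at one of its points. On the other hand, the orbits of $B$ and $B^-$ are transverse, because $\fb+\fb^-=\fg$. So $\Th^{n-k-1}(x^-)$ is disjoint from $\Th^k(x^+)\supset\supp S_T$, and $x^-$ is exceptional.

(3) If $T$ has positive Lelong number at the fixed point $x^-$, then so does every cluster value of $e^{tH_0}T$. Since $x^-\notin\supp S_T$, the point $x^-$ is exceptional.

Suppose that the Lelong number vanishes. Identify $\Opp(x^+)$ with $\fu\cong\C^n$, so that $x^-=0$ and $e^{-tH_0}$ is a diagonal contraction. There we can write $T=i\partial\bar\partial v$. Let $\sigma(t)$ be the supremum of $v$ on $e^{-tH_0}\mathbb D^n$. The function $\sigma$ is convex and nonincreasing, and $\sigma(t)=o(t)$ as $t\to\infty$ because the Lelong number vanishes. Hence $\sigma(t-a)-\sigma(t)\to0$ for every fixed $a$.

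The functions $v_t=v\circ e^{-tH_0}-\sigma(t)$ have supremum $0$ on $\mathbb D^n$, and their supremum on $e^{aH_0}\mathbb D^n$ tends to $0$. They are thus relatively compact in $L^1_{\rm loc}$. Each cluster value is a nonpositive plurisubharmonic function on $\C^n$, hence constant. So $e^{tH_0}T=i\partial\bar\partial v_t$ tends to $0$ on $\Opp(x^+)$, which is the complement of $\Th^{n-1}(x^+)$. Lemma~\ref{lem:support} gives $e^{tH_0}T\to S_T$. \qed

\section{Equidistribution of currents}\label{sec:equi}

\subsection{The general theorem}

\begin{thm}\label{thm:general}
Let $\rho$ be $(\mu,P)$-regular with boundary map $f$, and let $\nu=f_*\mu$. For a $P$-adapted current $T$ the following are equivalent:
\begin{itemize}
\item[(a)] $T$ satisfies \eqref{eq:main};
\item[(b)] $\nu(\Exc(T))=0$;
\item[(c)] $\supp\nu\not\subset\Exc(T)$.
\end{itemize}
Let $\mathcal K$ be a weakly compact set of $P$-adapted currents satisfying these conditions, and let $\phi$ be a continuous $(k,k)$-form. Then \eqref{eq:main}, paired with $\phi$, holds uniformly on $\mathcal K$, and
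\begin{equation}\label{eq:annuli}
\lim_{r\to\infty}\ \sup_{T\in\mathcal K}\ e^{-s_0r}\sum_{\ga\in A_r}\Big|\big\langle\rho(\ga)T-S_T\big(y^+(\rho(\ga))\big),\phi\big\rangle\Big|=0 .
\end{equation}
\end{thm}

\begin{proof}
In Steps 1 and 2, $\mathcal K$ is a compact set of currents satisfying (b).

\smallskip
\emph{Step 1: proof of \eqref{eq:annuli}.}
Let $F_T(\ga)$ denote the summand in \eqref{eq:annuli}. It is bounded by a constant $C_0$, uniformly in $\ga$ and $T\in\mathcal K$. By compactness it suffices to show that $\Av_{r_i}F_{T_i}\to0$ whenever $r_i\to\infty$ and $T_i\to T$ in $\mathcal K$.

Fix $\eps>0$ and take $c$ from Proposition~\ref{prop:linear}. Let $F_i(\ga)=F_{T_i}(\ga^{-1})$ if $m(\rho(\ga))\ge cr_i$, and $F_i(\ga)=0$ otherwise. The annuli and the function $m$ are invariant under inversion, so
\[
\limsup_i\Av_{r_i}F_{T_i}\le C_0\eps+\limsup_i\Av_{r_i}F_i .
\]
Almost every $\xi$ satisfies (R1) and $f(\xi)\notin\Exc(T)$. Fix such a point. Suppose that, along a subsequence, $\ga_i\in A_{r_i}$ satisfies $\xi\in O_{R_0}(\ga_i)$ and $m(\rho(\ga_i))\ge cr_i$. Put $g_i=\rho(\ga_i)^{-1}$. Then $y^-(g_i)=y^+(\rho(\ga_i))\to f(\xi)$. Moreover $|H(g_i)|=O(r_i)$, because $\beta$ is comparable to a word length. Corollary~\ref{cor:degenerate} applies and gives $F_i(\ga_i)\to0$.

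Thus $(F_i)^*_{r_i}\to0$ almost everywhere. By Lemma~\ref{lem:count} and dominated convergence, $\Av_{r_i}F_i\to0$. Since $\eps$ is arbitrary, \eqref{eq:annuli} follows.

\smallskip
\emph{Step 2: (b) implies (a), uniformly.}
We first show that for every continuous function $\psi$ on $Y$,
\begin{equation}\label{eq:flags}
\int\psi\big(y^+(\rho(\ga))\big)\,d\mu_{s_j}(\ga)\longrightarrow\int\psi\,d\nu .
\end{equation}
Choose a continuous function $\chi$ on $\overline\Ga$ with $\int|\psi\circ f-\chi|\,d\mu\le\eps$, and let $F(\ga)=|\psi(y^+(\rho(\ga)))-\chi(\ga)|$. By (R1), $\limsup_rF_r^*\le|\psi\circ f-\chi|$ almost everywhere. Lemma~\ref{lem:count} and Fatou's lemma give $\limsup_j\int F\,d\mu_{s_j}\le C\eps$, with $C$ independent of $\chi$. As $\int\chi\,d\mu_{s_j}\to\int\chi\,d\mu$, this proves \eqref{eq:flags}.

By \eqref{eq:annuli} and Lemma~\ref{lem:count},
\[
\langle\cA_{s_j}(T),\phi\rangle-\int\big\langle S_T\big(y^+(\rho(\ga))\big),\phi\big\rangle\,d\mu_{s_j}(\ga)\longrightarrow0
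\]
uniformly on $\mathcal K$. The functions $y\mapsto\langle S_T(y),\phi\rangle$, for $T\in\mathcal K$, form a bounded subset of a finite-dimensional space of continuous functions. So \eqref{eq:flags} holds uniformly for them, and we obtain \eqref{eq:main} uniformly on $\mathcal K$.

\smallskip
\emph{Step 3: the remaining implications.}
Clearly (b) implies (c). Suppose that (b) fails. By Proposition~\ref{prop:siu}, there are a subvariety $V$ and a number $c>0$ with $\nu(V)>0$ and $\delta_T\ge c$ on $V$. By Lemma~\ref{lem:nonconc}, $\nu(V)=1$. Hence $\supp\nu\subset V$, and (c) fails.

The set $\supp\nu$ is $\rho(\Ga)$-invariant. By Lemma~\ref{lem:defect}, the defect is at least $c$ on $\supp\nu$ for every translate $\rho(\ga)T$. The same lemma extends this bound to the averages $\cA_s(T)$, and then to their cluster values.

On the other hand, $\delta_{S_T}(y^-)=0$, because $S_T$ is invariant under $e^{tH_0}$. By equivariance, $S_T(y')$ has zero defect at every point opposite to $y'$. By (R2), Fubini's theorem and Lemma~\ref{lem:defect}, the Gibbs current $\int S_T(y')\,d\nu(y')$ has zero defect at $\nu$-almost every point. It is therefore not a cluster value of $\cA_s(T)$, and (a) fails.
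\end{proof}

\subsection{Proofs of Theorems~\ref{thm:dense} and~\ref{thm:anosov}}
A $P$-Anosov representation is $(\mu,P)$-regular with $\supp\nu=\La$. So Theorem~\ref{thm:anosov} is the equivalence of (a) and (c).

For Theorem~\ref{thm:dense} we take $P=B$. A Zariski dense subgroup of a connected real semisimple algebraic group contains a loxodromic element, that is, one whose Jordan projection lies in $\inte\fa^+$; see \cite[Theorem 6.36]{BQ}. The function $m$ tends to infinity along the powers of this element. By Proposition~\ref{prop:dense}, $\rho$ is $(\mu,B)$-regular and $\nu$ vanishes on proper subvarieties. By Proposition~\ref{prop:siu}, every current satisfies (b). We conclude by applying Theorem~\ref{thm:general} to the compact set of all currents of mass at most $1$. \qed

\medskip
The same argument proves the following version of Theorem~\ref{thm:dense}. For $P=B$ it applies to all Zariski dense subgroups of a split real form of $G$.

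\begin{cor}
If $\rho(\Ga)$ is Zariski dense in the complex group $G$ and $m$ is unbounded on $\rho(\Ga)$, then \eqref{eq:main} holds uniformly for all $P$-adapted currents of mass at most $1$.
\end{cor}

\section{Examples}\label{sec:examples}

\begin{example}[Projective spaces]
Let $G=\mathrm{SL}(n+1,\C)$ and $\cF=\bP^n$, with $k<n$. The only Schubert variety of dimension $k$ is a $k$-plane. Let $\rho$ be Zariski dense over $\R$. For instance, $\Ga$ may be free with dense image in $G$. Theorem~\ref{thm:dense} states that for every positive closed current $T$ of bidimension $(k,k)$ and degree one,
\[
\cA_{s_j}(T)\longrightarrow\int\cur{L_k(\xi)}\,d\mu(\xi),
\]
where $L_k(\xi)$ is the $k$-plane of the flag $f(\xi)$.

Now let $P$ be the stabilizer of a flag of linear subspaces with dimensions $k+1$ and $n-k$. Every current of bidimension $(k,k)$ on $\bP^n$ is $P$-adapted. So Theorem~\ref{thm:anosov} applies to all of them and to every $P$-Anosov representation, whatever its Zariski closure.
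\end{example}

\begin{example}[The role of uniform regularity]
In Corollary~\ref{cor:degenerate} it is not enough to assume that $m(g_i)\to\infty$. Let $\chi$ be the convex increasing $C^1$ function which equals $-\sqrt{-t}$ for $t\le-1$ and is affine for $t\ge-1$. The plurisubharmonic function
\[
v(z_1,z_2)=\max\big(\log|z_1|,\ \chi(\log|z_2|)\big)
\]
has logarithmic growth. So $\frac i\pi\partial\bar\partial v$ extends to a positive closed current $T$ on $\bP^1\times\bP^1$. Its Lelong number at the origin is zero, and the origin is not exceptional by Theorem~\ref{thm:exc}(3).

Let $g_t(z_1,z_2)=(e^tz_1,e^{t^3}z_2)$. Then $v\circ g_t^{-1}+t\to\log|z_1|$ in $L^1_{\rm loc}(\C^2)$. Hence $g_tT$ converges on $\C^2$ to $\cur{z_1=0}$, whereas the Schubert current at the attracting point $(\infty,\infty)$ vanishes on $\C^2$. This is why Proposition~\ref{prop:linear} is needed when $\rho$ is not Anosov.
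\end{example}

\end{document}
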